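# THE CHAOTIC FREE ENERGY OF THE $Q$-STATE POTTS MODEL ON THE BETHE LATTICE: EXACT THRESHOLD OF THE PHASE TRANSITION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the "chaotic free energy" of the Potts–Bethe map has a phase transition, for every odd coordination number $\gamma\ge3$. In fully developed chaos there is a transition if and only if $Q<Q_*$, where $Q_*(K,\gamma)>1$ is given explicitly. The transition is unique and of first order. Its position $\beta_c$ decreases strictly from $0$ to $-\infty$ as $Q$ increases, and diverges logarithmically at $Q_*$. For $K=-0.5$, $Q=0.8$, $\gamma=3$ we prove $-0.394<\beta_c<-0.369$, which corrects the earlier numerical value $\beta_c\approx-1$. The criterion extends beyond fully developed chaos. It rests on the fact that the largest Lyapunov exponent is attained at a fixed point.

## 1. INTRODUCTION

The Potts model remains meaningful for noninteger $Q$. On the Bethe lattice it reduces to the iteration of one rational function, the Potts–Bethe map. Monroe [1] observed that for $Q<2$ this map passes through period doubling to chaos. Its bifurcations were studied further in [2].

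Ananikian, Dallakian and Hu [3] applied the multifractal formalism of [4,5] to this map in fully developed chaos. At the single point $K=-0.5$, $Q=0.8$, $\gamma=3$ they found numerically a first order transition near $\beta_c\approx-1$ (see also [6]). For the map $1-2u^2$ such a transition has long been known, at exactly $-1$ [7].

The general mechanism is now understood. Makarov and Smirnov [8] proved that the pressure of a rational map at $\beta<0$ is the maximum of an analytic branch and a linear one. A transition occurs precisely when an exceptional cycle has a Lyapunov exponent above the supremum over all non-atomic measures. The corresponding dimension spectrum was found in [9]. For transitive interval maps with repelling cycles, Przytycki and Rivera-Letelier [10] proved analyticity between two possibly infinite values of $\beta$.

These theorems do not say for which Potts parameters the transition exists, or where it lies. To decide this one must find the largest Lyapunov exponent, which is a problem of ergodic optimization. The general results on that problem show that maximizing measures are typically periodic, or have zero entropy, without identifying them [11,12].

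Here we solve the optimization problem for the Potts–Bethe map. The device of adding a coboundary, or sub-action, is standard [11]. The new point is an explicit sub-action that makes the local expansion rate concave in $\log|u|$. It gives a necessary and sufficient condition for the transition. A second estimate shows how $\beta_c$ moves with the parameters.

Section 2 puts the map in normal form. In Sec. 3 we find its most unstable orbits and obtain the criterion without assuming fully developed chaos. In Sec. 4 we give the complete phase diagram in fully developed chaos and locate the transition. Section 5 contains the conclusions. All decimal numbers in our results are evaluations of explicit formulas.

## 2. THE RECURSION RELATION AND ITS INVARIANT INTERVAL

Let $K$ and $h$ be the coupling and the field in units of $kT$, and put $d=\gamma-1$. The ratio of the partition functions of a branch obeys the recursion [1,3]
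$$x\mapsto\frac{e^h+(e^K+Q-2)x^d}{e^{K+h}+(Q-1)x^d}.$$
For even $\gamma$ this is a homeomorphism of the projective line, unless it is constant, so there is no chaos. We therefore take $d\ge2$ even. In the variable $u=e^Kx$ the map becomes
$$f(u)=1-\frac{Au^d}{1+cu^d},\qquad |f'(u)|=\frac{Ad\,|u|^{d-1}}{(1+cu^d)^2},\tag{1}$$
where
$$A=(1-e^K)(e^K+Q-1)e^{-\gamma K-h},\qquad c=(Q-1)e^{-\gamma K-h}.$$

Throughout we assume that $A>0$ and that there is $b\ge1$ with
$$1+cb^d>0,\qquad f(b)=-b,\qquad \mu:=f'(-b)>1.\tag{2}$$
Thus $f$ is a unimodal map of $I=[-b,b]$ into itself, and the endpoint $-b$ is a repelling fixed point. Fully developed chaos is the case $b=1$. There is exactly one fixed point $p$ in $(0,1)$, and we write $\nu=|f'(p)|$.

As a function of $\log|u|$, $\log|f'|$ is increasing if $c\le0$ and concave if $c\ge0$. Hence the set where $f'>1$ is an interval starting at $-b$. So $f(u)-u$ first increases from $0$ and then decreases to $f(0)=1$, and it is positive on $(-b,0]$. It follows that $f(1)\ge-1$, and that $[-1,1]$ is invariant and absorbs every orbit from $(-b,b)$.

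Let $\mathcal M$ be the set of ergodic invariant probability measures on $I$, and let $\mathcal M^*=\mathcal M\setminus\{\delta_{-b}\}$. Write $S(m)$ for the entropy, $S_{\rm top}$ for the topological entropy, and
$$\lambda(m)=\int\log|f'|\,dm,\qquad\lambda^*=\sup_{m\in\mathcal M^*}\lambda(m).$$
Every $m\in\mathcal M^*$ lives on $[-1,1]$. If $\lambda(m)>-\infty$, it gives no mass to $0$ or $\pm1$.

We shall repeatedly use the following fact. Let $V$ be finite $m$-almost everywhere, and let $E=\log|f'|+V\circ f-V$ be bounded above or below. Then
$$\int E\,dm=\lambda(m).\tag{3}$$
Indeed, the two Birkhoff averages converge almost everywhere. They differ by $(V(f^nu)-V(u))/n$, which tends to zero along a subsequence by recurrence.

## 3. THE PHASE STRUCTURE OF THE POTTS–BETHE MAP

We begin with the most unstable orbits.

**Theorem 1.**

(a) *If $Q\ge1$, then $\lambda^*=\log\nu$. Unless $f(u)=1-2u^2$, the only measure in $\mathcal M^*$ attaining this value is $\delta_p$.*

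(b) *If $Q\le1$, then $\log\nu\le\lambda^*\le\frac12\log\mu$.*

The case $Q=1$ covers the real polynomials $1-Au^d$ with $0<A\le2$, including the logistic family.

*Proof of (a).* Here $c\ge0$. For $0\le\theta\le1$ and $0<|u|<1$ define
$$E_\theta(u)=\log|f'(u)|+\theta\log\frac{1-u^2}{1-f(u)^2}.$$
With $\epsilon=(1+c)(1+f(1))/2\ge0$ we have
$$1-f=\frac{Au^d}{1+cu^d},\qquad 1+f=\frac{2(1-u^d+\epsilon u^d)}{1+cu^d}.$$
Therefore
$$E_\theta=\log\frac{dA^{1-\theta}}{2^\theta}+(d-1-\theta d)\log|u|-2(1-\theta)\log(1+cu^d)-\theta\log R(u),\tag{4}$$
where
$$R(u)=\frac{1-u^d+\epsilon u^d}{1-u^2}=1+u^2+\dots+u^{d-2}+\epsilon(u^d+u^{d+2}+\cdots).$$
The logarithm of a power series with nonnegative coefficients is convex in $t=\log|u|$. It is strictly convex if there are at least two terms. So $E_\theta$ is concave in $t$. For $0<\theta<1$ it is strictly concave unless $c=\epsilon=0$ and $d=2$, that is, unless $f=1-2u^2$.

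We now choose $\theta$ so that the maximum is at $p$. We have $\partial_tE_1=-1-uR'/R<0$. On the other hand $\partial_tE_0(p)>0$ is equivalent to
$$cp^d<\frac{d-1}{d+1}.\tag{5}$$
To prove (5), put $C=cb^d$ and $r=p/b$. Since $f(b)=-b$,
$$b+f(u)=\frac{(b+1)\,(1-(u/b)^d)}{1+cu^d}.\tag{6}$$
Differentiation at $-b$ gives $\mu=d(1+1/b)/(1+C)$, so $C<2d-1$. Evaluation at $p$ gives $(1+r)(1+Cr^d)\le2(1-r^d)$. If (5) failed, we would get
$$\frac{d}{d+1}(1+r)\le1-r^d.$$
For $d=2$ this forces $r\le1/3$ and $Cr^2<1/3$. For $d\ge4$ it forces $r<1/d$ and $Cr^d<2d^{1-d}\le1/32$. In both cases (5) holds after all, a contradiction.

Since $E_\theta$ is affine in $\theta$, there is $\theta\in(0,1)$ with $\partial_tE_\theta(p)=0$. Concavity yields
$$E_\theta(u)\le E_\theta(p)=\log\nu.\tag{7}$$
By (3), $\lambda(m)\le\log\nu$ for all $m\in\mathcal M^*$. In the strictly concave case, equality forces $m$ to live on $\{\pm p\}$, so $m=\delta_p$.

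*Proof of (b).* Here $c\le0$. Write $b-f=B/(1+cu^d)$, where $B(u)=b-1+((b-1)c+A)u^d$. For $0<u\le b$ we have $B>0$ and $uB'\le dB$. By (6),
$$E:=\log|f'|+\tfrac12\log\frac{b^2-u^2}{b^2-f^2}={\rm const}+(d-1)t-\log(1+cu^d)-\tfrac12\log B-\tfrac12\log\sum_{0\le j<d/2}(u/b)^{2j}.$$
Hence $\partial_tE\ge(d-1)-\frac d2-\frac{d-2}2=0$. Letting $|u|\to b$ gives
$$E\le\tfrac12\log\mu.\tag{8}$$
Now apply (3). The lower bound comes from $m=\delta_p$. ∎

For $\beta<0$ define the pressure by the usual variational formula [10],
$$P(\beta)=\sup_{m\in\mathcal M}[S(m)-\beta\lambda(m)]=\max\{P^*(\beta),\,-\beta\log\mu\},$$
where $P^*$ is the supremum over $\mathcal M^*$. In Sec. 4 we show that for $b=1$ this is $-\beta F(\beta)$, with $F$ the free energy of [3].

**Theorem 2.** *Let $S_{\rm top}>0$. If $\mu\le\nu$, then $P=P^*$ for all $\beta<0$. If $\mu>\nu$, which is always the case for $Q\le1$, there is a unique $\beta_c<0$ such that*
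$$P=-\beta\log\mu>P^*\ \ (\beta<\beta_c),\qquad P=P^*>-\beta\log\mu\ \ (\beta_c<\beta<0).$$
*At $\beta_c$ the slope of $P$ jumps by at least $\log\mu-\lambda^*>0$, and*
$$\frac{S_{\rm top}}{\log\mu-S_{\rm top}}\le|\beta_c|\le\frac{S_{\rm top}}{\log\mu-\lambda^*}.\tag{9}$$

*Proof.* If $\mu\le\nu$, then $P^*\ge-\beta\log\nu\ge-\beta\log\mu$.

If $\mu>\nu$, then $g=\log\mu-\lambda^*$ is positive by Theorem 1. The function
$$\Delta(\beta)=P^*(\beta)+\beta\log\mu=\sup_{m\in\mathcal M^*}\big[S(m)+\beta(\log\mu-\lambda(m))\big]\tag{10}$$
is convex, and all its slopes are at least $g$. Ruelle's inequality [13] states that $\lambda(m)\ge S(m)$ whenever $S(m)>0$. In particular $S_{\rm top}\le\lambda^*<\log\mu$, and
$$S_{\rm top}-|\beta|(\log\mu-S_{\rm top})\le\Delta(\beta)\le S_{\rm top}-|\beta|g.$$
So $\Delta$ has exactly one zero, and it satisfies (9). Since $P=-\beta\log\mu+\max(\Delta,0)$, the other assertions follow. ∎

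Theorem 1 also produces a transition at the point where the last two chaotic bands merge.

**Corollary.** *Let $Q\ge1$ and $f(1)=-p$. Then $P^*$, the pressure of $f$ on $[-p,1]$, has a first order transition at some $\beta<0$, below which it equals $-\beta\log\nu$.*

*Proof.* The map $f$ exchanges $[-p,p]$ and $[p,1]$, and $f_2=f\circ f$ maps both halves of $[-p,p]$ onto $[-p,p]$. Hence $S_{\rm top}>0$, and $\nu>1$ by Ruelle's inequality and Theorem 1. The function
$$\log|f_2'|+\Big(1-\frac1d\Big)\log\frac{p^2-u^2}{p^2-f_2^2}$$
extends continuously to $[-p,p]$, with value $\frac2d\log\nu<2\log\nu$ at $p$. By the argument for (3), its mean over any other ergodic measure of $f_2$ equals $2\lambda(m)$ for the corresponding $m\in\mathcal M^*$. This is less than $2\log\nu$ by Theorem 1(a). The largest mean of a continuous function is attained at an ergodic measure. Hence $\lambda(m)$ is bounded away from $\log\nu$ on $\mathcal M^*\setminus\{\delta_p\}$. The proof of Theorem 2 now applies with $p$ in place of $-b$. ∎

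## 4. THE FREE ENERGY IN THE CASE OF FULLY DEVELOPED CHAOS

Now let $b=1$ and put $s=1+c$. The condition $f(1)=-1$ reads $A=2s$. It fixes the field through
$$2e^{h+\gamma K}=e^K(1-e^K)-(Q-1)(1+e^K),$$
which is the crisis condition of [3]. For given $\gamma$ the map then depends only on
$$s=\frac{(1-e^K)(e^K+Q-1)}{e^K(1-e^K)-(Q-1)(1+e^K)}.\tag{11}$$
We have $\mu=2d/s$, so (2) means $0<s<2d$. For $Q>0$ the condition $A>0$ forces $K<0$. At fixed $K<0$, $s$ is an increasing function of $Q$, with $s=0$ at $Q=1-e^K$ and $s=1$ at $Q=1$.

For a word $w\in\{-,+\}^n$, let $l_w$ be the length of the cylinder of points whose first $n$ iterates have these signs. As in [3], set
$$Z_n(\beta)=\sum_wl_w^{\,\beta},\qquad-\beta F(\beta)=\lim_{n\to\infty}\frac1n\log Z_n(\beta).$$
Let $p_*\in(0,1)$ and $s_*$ be defined by
$$2p_*^{\gamma/2}+p_*=1,\qquad s_*=\frac{1-p_*}{1+p_*}\,(p_*^{-d}-1).\tag{12}$$
The sign $\asymp$ means that the ratio of the two sides stays between positive constants.

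**Theorem 3.** *We have $1<s_*<2d$. For $0<s<2d$ the limit defining $\beta F(\beta)$ exists for all real $\beta$, and the following statements hold.*

(i) *If $s\ge s_*$, then $\beta F(\beta)$ is real analytic on the whole line.*

(ii) *If $s<s_*$, it has exactly one singular point $\beta_c$, which is negative. The transition is of first order, and $F=\log\mu$ for $\beta\le\beta_c$.*

(iii) *The map $s\mapsto\beta_c$ is a continuous, strictly decreasing bijection of $(0,s_*)$ onto $(-\infty,0)$. Moreover*
$$|\beta_c|\asymp\frac1{\log(1/s)}\quad(s\to0),\qquad|\beta_c|\asymp\log\frac1{s_*-s}\quad(s\to s_*).$$

By (11), for $K<0$ the transition therefore exists if and only if
$$Q<Q_*=1+\frac{(s_*-1)e^K(1-e^K)}{s_*+1+(s_*-1)e^K}.\tag{13}$$

We prove the theorem in five steps. The first two use the familiar singular change of metric and recover the two-branch form of the pressure. For $\gamma=3$ and $\beta<0$ that form is an instance of [8].

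**Step 1: the analytic branch.** Now $\epsilon=0$ and $R$ is a polynomial. Two members of the family (4) are useful:
$$D(u):=e^{E_1(u)}=\frac{d}{2|u|R(u)}=\frac{d(1-u^2)}{2|u|(1-u^d)}\ge\frac1{|u|},\qquad\varphi:=E_{1-1/d}.\tag{14}$$
The function $\varphi$ is smooth on $[-1,1]$, and $\varphi(-1)=\frac1d\log\mu>0$. For $m\in\mathcal M^*$, Eq. (3) gives
$$\int\varphi\,dm=\lambda(m)=\int\log D\,dm>0.$$
So $\varphi$ has positive mean for every ergodic measure. By compactness, its Birkhoff sums $\varphi_n$ are uniformly positive for large $n$.

In the coordinate $\xi$ defined by $d\xi=(1-u^2)^{1/d-1}du$, the slope of $f$ has modulus $e^\varphi$. Hence an iterate of $f$ is uniformly expanding in this coordinate. Since $\varphi$ is Lipschitz in $\xi$, it is a Hölder function of the itinerary. The $\xi$-lengths of the cylinders satisfy $\tilde l_w\asymp e^{-\varphi_n(u)}$ for $u$ in the cylinder. The coding by itineraries is one-to-one outside the preimages of $0$, which carry no invariant measure.

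We use the standard theory of Hölder potentials on the full shift [14]. The pressure
$$\tilde P(\beta)=\max_m\Big[S(m)-\beta\int\varphi\,dm\Big]$$
is real analytic on $\mathbb R$, and $\sum_w\tilde l_w^{\,\beta}\asymp e^{n\tilde P(\beta)}$. The maximum is attained only at a Gibbs measure $m_\beta$, which is ergodic, non-atomic and fully supported. Also $\tilde P'(\beta)=-\int\varphi\,dm_\beta$. Since $m_\beta\in\mathcal M^*$, we have $\tilde P=P^*$ for $\beta<0$.

**Step 2: the true lengths.** The positive zero of $f$ is $u_0=(1+s)^{-1/d}$. A cylinder $(\pm,+,v)$ lies in $[-u_0,u_0]$, where $du\asymp d\xi$. Its length is therefore $\asymp\tilde l_v$.

The left inverse branch of $f$ is smooth on $[-1,0]$. Its iterates converge exponentially to $-1$, so the $k$-th iterate has derivative $\asymp\mu^{-k}$ there. As $f$ is even, we obtain
$$l_w\asymp\mu^{-k}\,\tilde l_v\quad\text{for }w=(\pm,\underbrace{-,\dots,-}_{k},+,v).\tag{15}$$
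The two remaining cylinders have length $\asymp\mu^{-n}$. Summing over $w$,
$$Z_n(\beta)\asymp\sum_{k=0}^n\mu^{-k\beta}e^{(n-k)\tilde P(\beta)},\qquad-\beta F(\beta)=\max\{\tilde P(\beta),\,-\beta\log\mu\}.\tag{16}$$

**Step 3: the threshold.** No Dirac measure attains the maximum defining $\tilde P$. For $\beta\ge0$ this gives $\tilde P>-\frac\beta d\log\mu\ge-\beta\log\mu$. For $\beta<0$ and $\mu\le\nu$ it gives $\tilde P>-\beta\log\nu\ge-\beta\log\mu$. Together with Theorem 2, this proves (i) when $\mu\le\nu$ and (ii) when $\mu>\nu$.

It remains to compare $\mu$ and $\nu$. Since
$$\frac{1-f}{1+f}=\frac{su^d}{1-u^d},\tag{17}$$
the fixed point satisfies $s=\frac{1-p}{1+p}(p^{-d}-1)$, a strictly decreasing function of $p$. From $\mu=2d/s$ and $\nu=D(p)$ we find
$$\frac\mu\nu=\frac{4p^\gamma}{(1-p)^2}.\tag{18}$$
Thus $\mu>\nu$ if and only if $p>p_*$, that is, $s<s_*$. At $s_*$ we have $\mu=D(p_*)>1$, so $s_*<2d$. Theorem 1(b) gives $s_*>1$.

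**Step 4: monotonicity.** In the variable $\tau=\log\frac{1+u}{1-u}$, Eq. (17) becomes
$$\tau\mapsto-\log s-G(\tau),\qquad G=\log\frac{u^d}{1-u^d},\qquad G'={\rm sgn}(u)\,D.$$
Put $N=G''/G'=\partial_\tau\log D$. As $D$ decreases with $|u|$, we have $N/G'\le0$. For $u>0$, differentiation gives $|N|=\frac{1+u^2}{2u}-u^dD$. Hence
$$D-1-|N|=\frac{(1+u)^2(1+u^d)}{2u(1-u^d)}\Big[d\,\frac{1-u}{1+u}-\frac{1-u^d}{1+u^d}\Big]>0,\tag{19}$$
because with $u=e^{-2y}$ the bracket equals $d\tanh y-\tanh(dy)$. By symmetry $|N|<D-1$ also for $u<0$.

Fix a periodic itinerary of period $n$, other than $(-,-,\dots)$. Its orbit $\tau_i$ is repelling and depends smoothly on $s$. Let a dot denote $d/d\log s$, and let $\lambda$ be the exponent of the orbit. Then
$$\dot\tau_{i+1}+G_i'\dot\tau_i=-1,\qquad n\dot\lambda=\sum_iN_i\dot\tau_i.$$
Let $\eta_i$ be the periodic solution of $G_i'\eta_{i+1}+\eta_i=N_i$. It exists because $\prod_iD_i>1$. Substituting for $N_i$ and shifting the index gives
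$$n\dot\lambda=-\sum_i\eta_i.$$
Let $M=\max_i|\eta_i|$. At an index with $|\eta_{i+1}|=M$, Eq. (19) gives $D_iM\le D_i-1+M$, so $M\le1$. Since $N/G'\le0$, we then have
$$-1\le\eta_{i+1}\le1/D_i\le|u_i|.$$
Moreover $|u_i|\le u_0$ whenever the next symbol is $+$. Let $m[\pm]$ denote the frequency of the symbol $\pm$. As $d\log\mu/d\log s=-1$, we conclude that
$$(1-u_0)\,m[+]\le\frac{d(\lambda-\log\mu)}{d\log s}\le2.$$

Integrate this from $s_1$ to $s_2>s_1$, noting that $u_0$ decreases with $s$. Periodic measures are weakly dense among the invariant measures of the shift [15]. So every shift-invariant $m$ satisfies
$$(1-u_0(s_1))\,m[+]\,\log\frac{s_2}{s_1}\le\Big[\int\varphi\,dm-\log\mu\Big]_{s_1}^{s_2}\le2\log\frac{s_2}{s_1}.\tag{20}$$
The upper bound shows that $\Delta=\tilde P+\beta\log\mu$ is continuous in $s$ for each $\beta<0$. The lower bound, applied to the Gibbs measure at $s_1$, shows that it is strictly increasing in $s$. For $s<s_*$ it is also strictly increasing in $\beta$. Its zero $\beta_c$ is therefore continuous and strictly decreasing in $s$.

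**Step 5: the two ends.** For $s\le1$, Eq. (9) and Theorem 1(b) give
$$\frac{\log2}{\log(d/s)}\le|\beta_c|\le\frac{2\log2}{\log(2d/s)},$$
which settles the limit $s\to0$.

Near $s_*$ we have $c>0$, so $E_\theta$ in (7) is strictly concave. Since $u_0>p$, we get $E_\theta\le\log\nu-\kappa$ for $|u|\ge u_0$, where $\kappa=\log\nu-E_\theta(u_0)>0$. This set has measure $m[-]$. In the other direction, Hölder continuity bounds $|\varphi-\varphi(p)|$ by a constant times $\sum_j\rho^j$, where $\rho<1$ and $j$ runs over the positions of the symbol $-$ in the itinerary. Hence, for $m\in\mathcal M^*$,
$$\log\nu-\kappa'm[-]\le\lambda(m)\le\log\nu-\kappa\,m[-].$$
The constants $\kappa,\kappa'$ can be chosen uniformly near $s_*$, because $\varphi$ and $\theta$ depend smoothly on $s$ and expansion by a fixed iterate persists.

At given $m[-]$ the entropy is largest for the Bernoulli measure. Maximizing over $m[-]$ in (10) at $\beta_c$ gives
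$$\log(1+e^{-\kappa'|\beta_c|})\le|\beta_c|\log\frac\mu\nu\le\log(1+e^{-\kappa|\beta_c|}).$$
By (18), $\log(\mu/\nu)\asymp s_*-s$. Thus $|\beta_c|\asymp\log\frac1{s_*-s}$, and Theorem 3 is proved. ∎

**The coordination number $\gamma=3$.** Here $p=1/(1+\sqrt s)$ and $\nu=1+\sqrt s$. So $s_*(1+\sqrt{s_*})=4$, and $s_*\approx1.728$. At $K=-0.5$ this gives $Q_*\approx1.055$. Fully developed chaos persists up to $s=4$, that is $Q\approx1.105$. Between these two values of $Q$ there is no transition.

To locate $\beta_c$, put $L(u)=1+s+(s-1)u$ and $T=-\beta>0$. Eq. (4) gives
$$e^{\varphi(u)}=\frac{2\sqrt s}{1+cu^2}=\frac{L(f(u))}{\sqrt s}.$$
Therefore $e^{\tilde P(-T)}$ is the growth rate of $\mathcal L^n1$ for the positive operator
$$(\mathcal L\psi)(f(u))=s^{-T/2}\big[L(u)^T\psi(u)+L(-u)^T\psi(-u)\big].$$
This rate lies between the minimum and the maximum of $\mathcal L1$. Since $L(u)^T$ is concave or convex, these are attained at $u=0$ and $u=1$. Dividing by $\mu^T=(4/s)^T$, we obtain for $T\le1$
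$$\Big(\frac{\sqrt s}2\Big)^T(1+s^T)\le e^{\Delta(-T)}\le2\Big(\frac{\sqrt s\,(1+s)}4\Big)^T,\tag{21}$$
and the reversed inequalities for $T\ge1$.

At $T=1$ the bounds coincide, so $e^{\Delta(-1)}=\sqrt s(1+s)/2$ exactly. Hence $\beta_c>-1$ for $Q<1$, $\beta_c=-1$ for $Q=1$, and $\beta_c<-1$ for $1<Q<Q_*$.

At the point $K=-0.5$, $Q=0.8$ of [3], Eq. (11) gives $s=0.28566$ and $\mu=14.00$. The left side of (21) equals $1.0015$ at $T=0.369$. The right side equals $0.9991$ at $T=0.394$. Therefore
$$-0.394<\beta_c<-0.369.$$
The transition reported in [3] is real and of first order, but it is not near $-1$. By Theorems 1(b) and 2, the mean Lyapunov exponent jumps there by at least $\frac12\log\mu>1.31$.

**The entropy function.** Let $e^{nS(\lambda)}$ count, to exponential order, the cylinders of length $e^{-n\lambda}$. A straight segment in $S(\lambda)$ was inferred in [3] from finite-size data. For any odd $\gamma$ and $s<s_*$, put $\lambda_c=-\tilde P'(\beta_c)$. Then
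$$S(\lambda)=|\beta_c|(\log\mu-\lambda)\qquad(\lambda_c\le\lambda\le\log\mu).\tag{22}$$

The upper bound follows from $Z_n(\beta_c)=e^{n(|\beta_c|\log\mu+o(1))}$. For the lower bound write $\lambda=\alpha\log\mu+(1-\alpha)\lambda_c$. In (15) take $k\approx\alpha n$ and let $v$ be typical for $m_{\beta_c}$. By the ergodic theorem and the Gibbs property, these cylinders have length $e^{-n(\lambda+o(1))}$. Their number grows at the rate
$$(1-\alpha)S(m_{\beta_c})=(1-\alpha)|\beta_c|(\log\mu-\lambda_c)=|\beta_c|(\log\mu-\lambda),$$
which proves (22).

By (7) and (8), no orbit starting in $(-1,1)$ has an exponent above $\max(\log\nu,\frac12\log\mu)$. On the upper part of the segment, $S(\lambda)/\lambda$ is therefore not the Hausdorff dimension of a level set. This agrees with the theory of [9].

## 5. CONCLUSION

Under condition (2), the largest Lyapunov exponent of the Potts–Bethe map is $\max(\log\mu,\log\nu)$. At positive entropy, the pressure has a first order transition to the boundary fixed point exactly when $\mu>\nu$.

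In fully developed chaos this gives the whole phase diagram for every odd coordination number. There is one transition for $Q<Q_*$ and none for $Q\ge Q_*$. As $Q$ varies, the transition point takes every negative value exactly once.

For $b>1$ we have not classified the singularities of $P^*$, apart from the one at band merging. Parameters violating (2), including the intermittent case $s=2d$, are not covered. The crises at the ends of the higher periodic windows would require a version of Theorem 1 for renormalized maps.
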